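\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{hyp}[Th]{Hypothesis}
\newtheorem{assum}[Th]{Assumption}
\theoremstyle{remark}
\newtheorem{rmq}[Th]{Remark}

\title[The Hessian at an empirical risk minimiser]{Fluctuations of the extreme eigenvalues of the Hessian at an empirical risk minimiser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a convex empirical risk built on $n$ Gaussian data points, in dimension proportional to $n$. Its Hessian at the minimiser is a weighted sample covariance matrix in which each weight depends on all the data. We couple this matrix, with an error of order $1/n$ in operator norm, to an explicit finite rank deformation of a sample covariance matrix whose weights are independent of its entries. We deduce that, around explicit centrings determined by the fit, its simple outliers have Gaussian fluctuations, and that at a regular non-critical edge the first eigenvalue which is not an outlier follows the Tracy--Widom law. This applies to the observed Fisher information in logistic regression.

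The coupling is non-asymptotic. It holds for all strongly convex penalties, smooth or not, and for models with several outputs.
\end{abstract}

\maketitle

\noindent{\sl Math. Subj. Class.:} 60B20, 60F05, 62J12.

\tableofcontents

\section{Introduction}

The Hessian of a fitted model typically has a bulk of eigenvalues and a few isolated ones \cite{Sag,Pap}. Its extreme eigenvalues govern the stability and speed of gradient descent near the optimum. For a likelihood, they are the extreme eigenvalues of the observed Fisher information.

In a generalised linear model with Gaussian covariates, the Hessian at a point chosen \emph{independently of the data} is a finite rank deformation of a weighted sample covariance matrix. Its outliers then undergo a BBP transition \cite{BBP}, see \cite{LL,LM,BGHJ}. At the fitted parameter this independence is lost, and much less is known. Asgari, Montanari and Saeed \cite{AMS} found the limiting spectral measure at the minimiser. Montanari and Wang \cite{MW} located outliers of the Hessian of a two-layer network after a bounded number of gradient steps. Maillard, Bonnaire and Biroli \cite{MBoB} derived, non-rigorously, a BBP transition at critical points of non-convex risks. All these results concern the macroscopic scale. To our knowledge, the fluctuations of the extreme eigenvalues at the minimiser were not known for any non-quadratic loss.

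In this paper we determine them for convex losses. The difficulty is that the dependence between the data and the minimiser must be controlled below the scale $n^{-2/3}$. We show that it consists of a finite rank part and a remainder of order $1/n$.

Let us describe the model. The data are $(x_i,y_i)_{1\le i\le n}$, where $x_i=(s_i,z_i)\in\R^r\times\R^{d-r}$ and the labels $y_i$ lie in a Polish space. The $z_i$ are independent standard Gaussian vectors, independent of $(s_i,y_i)_{i\le n}$. This covers isotropic Gaussian covariates with labels depending on $r$ directions, as well as finite mixtures of Gaussians with identity covariance. Let $\hat\theta$ minimise
\[
\frac1n\sum_{i=1}^n\ell(\langle x_i,\theta\rangle,y_i)+\frac\alpha2|\theta|^2,\qquad\theta\in\R^d .
\]
Primes on $\ell$ denote derivatives in the first variable.

\begin{assum}\label{A}
The integer $r\ge0$, the loss $\ell$ and $\alpha\ge0$ are fixed, and $d/n\to\gamma\in(0,\infty)$. The loss is measurable and $C^2$ in its first variable, with $0\le\ell''\le B$. If $\alpha=0$, the minimiser exists and is unique with probability tending to one.
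\end{assum}

Let $\hat w$ be the vector of the last $d-r$ coordinates of $\hat\theta$, and put
\[
v_i=\langle x_i,\hat\theta\rangle,\quad \psi_i=\ell'(v_i,y_i),\quad D_i=\ell''(v_i,y_i),\quad u_i=\Big(s_i,\frac{\langle z_i,\hat w\rangle}{|\hat w|}\Big)\in\R^{r+1}.
\]
The Hessian at $\hat\theta$ is $H+\alpha I$, where
\[
H=\frac1n\sum_{i=1}^nD_i\,x_ix_i^\top .
\]

\begin{hyp}\label{Hy}
With probability tending to one, $\hat w\ne0$. The empirical law $\nu_n$ of the triples $(u_i,\psi_i,D_i)$ converges in probability, in the quadratic Wasserstein distance, to a deterministic law $\nu$ with $\E_\nu\psi^2>0$ and $\E_\nu D>0$. If $\alpha=0$, then moreover $\nu(D>0)>\gamma$.
\end{hyp}

This is a law of large numbers for the fit, and no rate is required. Results of this kind are the subject of the first order theory of convex estimators \cite{TAH,SC,SAH,Lou,AMS}. The logistic case is recalled in Section \ref{logit}.

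For $m\in(-1/B,\infty)\setminus\{0\}$, write $\Delta_m=D/(1+mD)$ and define
\begin{align}
f(m)&=-\frac\gamma m+\E_\nu\Delta_m,\label{deff}\\
M(m)&=\E_\nu[\Delta_muu^\top]+m\,\frac{\E_\nu[\Delta_m\psi u]\,\E_\nu[\Delta_m\psi u]^\top}{\E_\nu[\psi^2/(1+mD)]}-f(m)I_{r+1}.\label{defM}
\end{align}
We denote by $f_n$ and $M_n$ the same functions with $(\nu,\gamma)$ replaced by $(\nu_n,d/n)$.

Since $m^2f'(m)=\gamma-\E_\nu(m\Delta_m)^2$, the function $f$ has at most one critical point $m_+\in(-1/B,0)$ and at most one critical point $m_->0$. If $m_\pm$ exists, we say that the edge $E_\pm:=f(m_\pm)$ is \emph{regular}. The lower edge is regular if and only if $\nu(D>0)>\gamma$.

Set $J_+=[m_+,0)$ and $J_-=(0,m_-]$. On $J_\pm$ the function $f$ is increasing, and it tends to $\pm\infty$ at $0$. We shall see in Proposition \ref{red} that $M+fI$ is non-increasing and bounded near $0$. Hence $M$ is decreasing on $J_\pm$.

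Let $p_\pm$ be the number of positive eigenvalues of $\pm M(m_\pm)$. For $j\le p_\pm$, the $j$th largest eigenvalue of $\pm M(m)$ vanishes at a unique point $m_j^\pm$, interior to $J_\pm$. We put
\[
\rho_j^\pm=\begin{cases}f(m_j^\pm)&\text{if }j\le p_\pm,\\ E_\pm&\text{if }j>p_\pm.\end{cases}
\]
Finally, $\lambda_j^+$ is the $j$th largest eigenvalue of $H$ and $\lambda_j^-$ is the $j$th smallest.

\begin{Th}\label{conv}
Let Assumption \ref{A} and Hypothesis \ref{Hy} hold, and let $E_\pm$ be regular. For each fixed $j\ge1$, $\lambda_j^\pm\to\rho_j^\pm$ in probability.
\end{Th}

The rank one term in \eqref{defM} is due to training. It is absent when the Hessian is evaluated at an independent point.

Our main results concern the fluctuations. They are stated precisely in Theorems \ref{coupling}, \ref{gauss} and \ref{stick}, and can be summarised as follows.

\begin{Th}\label{main}
Let Assumption \ref{A} and Hypothesis \ref{Hy} hold.
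\begin{enumerate}
\item Let $\alpha>0$. Let $U$ be the matrix with rows $u_i$, and $P$ the orthogonal projection onto $(\psi_i)_{i\le n}$. There is an $n\times(d-r-1)$ standard Gaussian matrix $G$, independent of $(u_i,\psi_i,D_i)_{i\le n}$, such that in a suitable orthonormal basis
\[
\Big\|H-\frac1n\,[U,(I-P)G]^\top\operatorname{diag}(D_i)\,[U,(I-P)G]\Big\|=O_\Pro(1/n).
\]
\item A simple outlier beyond a regular edge has Gaussian fluctuations, on the scale $n^{-1/2}$, around $f_n(m)$, where $m$ is the corresponding zero of $\det M_n$.
\item If $E_\pm$ is regular and $\det M(m_\pm)\neq0$, then $\lambda^\pm_{p_\pm+1}$ has GOE Tracy--Widom fluctuations, on the scale $n^{-2/3}$, around the corresponding critical value of $f_n$.
\end{enumerate}
\end{Th}

The first part is proved in Section \ref{sec.coupling}, in much greater generality. Theorem \ref{conv} is proved in Section \ref{sec.conv}, and the second and third parts in Sections \ref{sec.out} and \ref{sec.edge}. Section \ref{sec.app} treats logistic regression, the variables selected by the elastic net, and models with several outputs.

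Our approach starts from the observation that the designs producing a given fit form an affine space. On this space, the conditional law of the design is a Gaussian law weighted by the determinant of the Hessian. This is the weight in the Kac--Rice formulas of \cite{MBB,AMS}, and Bellec \cite{Bel} uses a disintegration over these affine spaces to study cross-validation. We derive it by perturbing the objective at random, as Barber and Janson \cite{BJ} do.

The new point is that the logarithmic gradient of the weight has \emph{operator norm} $O(n^{-1/2})$, whereas the design has norm of order $\sqrt n$. The weight can therefore be removed by a synchronous coupling of Langevin diffusions, a method used for $L^\infty$ transport bounds in \cite{KMP}. The outcome is a version, valid at the exact minimiser, of the Gaussian conditioning that Bolthausen \cite{Bol} introduced for finitely many iterations.

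What remains is a finite rank deformation. We reduce it to a matrix of fixed size as in \cite{BN}. We then follow the scheme of Benaych-Georges, Guionnet and Ma\"ida \cite{BGM}: a central limit theorem for this small matrix gives the law of the outliers, and its invertibility at distance $n^{-1+\eps}$ from the undeformed spectrum forces the other eigenvalues to stick to that spectrum. As in \cite{KY13}, the last step is carried out with an isotropic local law. The results on sample covariance matrices that we use, from \cite{KY,FJ}, are stated in the Appendix.

\medskip\noindent{\bf Notations.}
\begin{itemize}
\item $X=[S,Z]$ is the matrix with rows $(s_i,z_i)$. In matrix formulas, $\psi=(\psi_i)_{i\le n}$ and $D=\operatorname{diag}(D_i)$.
\item $q=r+1$ and $N=d-q$.
\item $\|\cdot\|$ is the operator norm, and $|\cdot|$ is the Euclidean or Frobenius norm. A standard Gaussian matrix has independent $\mathcal N(0,1)$ entries.
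\item ``With high probability'' means with probability tending to one.
\item Once a sign $\pm$ is chosen, $t'$ is \emph{beyond} $t$ if $\pm(t'-t)>0$.
\end{itemize}

\section{The law of the design given the minimiser}\label{sec.coupling}

\subsection{Statement of the results}

We begin with a general convex problem, in fixed dimensions. Let $X=[S,Z]$ be an $n\times d$ matrix, where $Z$ is standard Gaussian with $d-r$ columns, and let $1\le k\le\min(n,d-r)$. Let $L:\R^{n\times k}\to\R$ be convex with a $B$-Lipschitz gradient. Let $R:\R^{d\times k}\to\R\cup\{+\infty\}$ be proper and lower semicontinuous, with $R-\frac A2|\cdot|^2$ convex for some $A>0$. We allow $S$, $L$ and $R$ to depend measurably on a random variable $\omega$, with values in a Polish space and independent of $Z$. Put
\[
\hat\Theta=\operatorname*{argmin}_{\Theta}\,\{L(X\Theta)+R(\Theta)\},\qquad\hat\Psi=\nabla L(X\hat\Theta),
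\]
and let $\hat W$ consist of the last $d-r$ rows of $\hat\Theta$.

\begin{Th}\label{coupling}
On an extension of the probability space, there exist orthogonal projections $P$ and $Q$ of rank $k$, with $P\hat\Psi=\hat\Psi$ and $Q\hat W=\hat W$, and a standard Gaussian matrix $G$ independent of
\[
\F=\sigma(\omega,\hat\Theta,P,Q,PZ,ZQ),
\]
such that almost surely
\[
\|(I-P)(Z-G)(I-Q)\|\le\kappa:=k\sqrt{B/A}.
\]
\end{Th}

Note that $X\hat\Theta$ and $\hat\Psi$ are $\F$-measurable. In the model of the introduction, $k=1$ and $A=n\alpha$, so that $\kappa=\sqrt{B/(n\alpha)}$. To reach $\alpha=0$ we need a bound which is uniform in $\alpha$.

\begin{propo}\label{unif}
Consider the model of the introduction. Fix $c>0$ and $\gamma<\gamma'<1$, and let $\mathcal A$ be the event that $D_i>c$ for at least $\gamma'n$ indices. There are $C$ and $n_0$ such that, for all $n\ge n_0$ and all $\alpha>0$, the coupling of Theorem \ref{coupling} can be chosen with
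\[
\E\big[\mathbf 1_{\mathcal A}\|(I-P)(Z-G)(I-Q)\|\big]\le Cn^{-1/2}.
\]
\end{propo}

The next statement is the form in which these results are used in Sections \ref{sec.conv}--\ref{sec.edge}. We call an orthonormal basis of $\R^d$ \emph{adapted} if it starts with the first $r$ coordinate vectors, followed by $(0,\hat w/|\hat w|)$.

\begin{propo}\label{red}
Let Assumption \ref{A} and Hypothesis \ref{Hy} hold. There are random matrices $V\in\R^{n\times q}$, $\Sigma\in\R^{n\times n}$ and $Y\in\R^{n\times N}$ with the following properties.
\begin{enumerate}
\item We have $0\preceq\Sigma\preceq BI$. Given $(V,\Sigma)$, the columns of $Y$ are independent with law $\mathcal N(0,\Sigma/n)$. In probability, $V^\top V\to\E_\nu[Duu^\top]$ and the spectral measure of $\Sigma$ tends to the law of $D$ under $\nu$.
\item In an adapted basis, $\|H-H^\sharp\|=O_\Pro(1/n)$, where $H^\sharp=[V,Y]^\top[V,Y]$.
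\item The functions
\begin{align*}
f_\Sigma(m)&=-\frac N{nm}+\frac1n\Tr\big(\Sigma(I+m\Sigma)^{-1}\big),\\
M_\Sigma(m)&=V^\top(I+m\Sigma)^{-1}V-f_\Sigma(m)I
\end{align*}
differ from $f_n$ and $M_n$ by $O_\Pro(1/n)$, and converge in probability to $f$ and $M$. Both statements hold locally uniformly on $\C\setminus((-\infty,-1/B]\cup\{0\})$, hence also for the derivatives.
\end{enumerate}
\end{propo}

\begin{rmq}
The order $1/n$ cannot be improved in mean. Take least squares with $r=0$, $\alpha=0$, $d<n$ and standard Gaussian labels independent of $X$. Then $|U|^2=|X\hat\theta|^2/|\hat\theta|^2$ has law $\chi^2_{n-d+1}$, so that
\[
\E\big|[U,(I-P)G]\big|^2=(n-d+1)+(n-1)(d-1)=\E|X|^2-2(d-1).
\]
Comparing traces, we see that under any coupling the norm in Theorem \ref{main}(1) has mean at least $2(d-1)/(nd)$.
\end{rmq}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{coupling}]
\emph{Step 1: a change of variables.} The convex conjugate $R^*$ is finite and has a $1/A$-Lipschitz gradient. For $a\in\R^{d\times k}$ and $b\in\R^{n\times k}$, put $\Theta(a)=\nabla R^*(a)$, $\Psi(b)=\nabla L(b)$ and
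\[
\Phi_X(a,b)=\big(a+X^\top\Psi(b),\ b-X\Theta(a)\big).
\]
Recall that $\Theta=\Theta(a)$ if and only if $a\in\partial R(\Theta)$. Hence the equation $\Phi_X(a,b)=(\xi,\xi')$ has exactly one solution, namely $b=X\Theta+\xi'$ and $a=\xi-X^\top\Psi(b)$, where $\Theta$ minimises
\[
L(X\Theta+\xi')+R(\Theta)-\langle\xi,\Theta\rangle .
\]
By strong convexity, this minimiser is Lipschitz in $(\xi,\xi')$. Thus $\Phi_X$ is a bi-Lipschitz bijection.

Let $L''=\nabla^2L(b)$ and $R''=\nabla^2R^*(a)$. They exist outside a null set of pairs $(a,b)$ which does not depend on $X$, and we set them to zero on that set. They are symmetric, with $0\preceq L''\preceq BI$ and $0\preceq R''\preceq A^{-1}I$. Let $\mathbf X=I_k\otimes X$. The Jacobian determinant of $\Phi_X$ at $(a,b)$ is
\[
\det\begin{pmatrix}I&\mathbf X^\top L''\\-\mathbf XR''&I\end{pmatrix}=\det(I+C^\top C),\qquad C=(L'')^{1/2}\,\mathbf X\,(R'')^{1/2}.
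\]
For fixed $(\omega,a,b)$, let $\varphi(Z)$ be its logarithm. This is a smooth function with a Lipschitz gradient.

The gradient of $\log\det(I+C^\top C)$ with respect to $\mathbf X$ is
\[
2(L'')^{1/2}\,C(I+C^\top C)^{-1}(R'')^{1/2}.
\]
Its norm is at most $\sqrt{B/A}$, because $2x\le1+x^2$. The gradient with respect to $X$ is the sum of its $k$ diagonal blocks, and $\nabla\varphi$ is a submatrix of that sum. Therefore
\begin{equation}\label{grad}
\|\nabla\varphi(Z)\|\le\kappa\qquad\text{for all }Z.
\end{equation}

\emph{Step 2: the conditional law for a perturbed problem.} Fix $\eps>0$. Let $\xi,\xi'$ be independent standard Gaussian matrices, independent of $(\omega,Z)$, and put $(a,b)=\Phi_X^{-1}(\eps\xi,\eps\xi')$. By the change of variables formula for Lipschitz bijections, the density of $(Z,a,b)$ given $\omega$ is proportional to
\begin{equation}\label{dens}
\exp\Big(-\frac{|Z|^2}2-\frac{|\Phi_X(a,b)|^2}{2\eps^2}+\varphi(Z)\Big).
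\end{equation}
Choose orthogonal projections $P$ and $Q$ of rank $k$, measurable in $(\omega,a,b)$, such that $P$ fixes $\Psi(b)$ and $Q$ fixes the matrix formed by the last $d-r$ rows of $\Theta(a)$. Let $\Pi$ be the orthogonal projection $Z\mapsto(I-P)Z(I-Q)$ on the space of matrices.

The value $\Phi_X(a,b)$ depends on $Z$ only through $PZ$ and $ZQ$, that is, through $Z-\Pi Z$. By \eqref{dens}, given $(\omega,a,b,Z-\Pi Z)$, the matrix $Z$ has a density proportional to $\exp(-|Z|^2/2+\varphi(Z))$ on the corresponding affine space parallel to the range of $\Pi$.

\emph{Step 3: the coupling.} Take a standard matrix Brownian motion $\beta_t$ and a standard Gaussian matrix $G_0$, independent of each other and of $(\omega,Z,\xi,\xi')$. With $(\omega,a,b)$ frozen, solve
\begin{align*}
dZ_t&=\Pi\big(-Z_t+\nabla\varphi(Z_t)\big)\,dt+\sqrt2\,\Pi\,d\beta_t,\qquad Z_0=Z,\\
dG_t&=-G_t\,dt+\sqrt2\,d\beta_t .
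\end{align*}
The first equation is the Langevin diffusion of the conditional law found in Step 2, started at equilibrium. So $(\omega,Z_t,a,b)$ has the law of $(\omega,Z,a,b)$, and moreover $PZ_t=PZ$ and $Z_tQ=ZQ$. The matrix $G_t$ is standard Gaussian and independent of $(\omega,Z,a,b)$.

The noise cancels in $\Pi(Z_t-G_t)$, which gives
\begin{equation}\label{duh}
\Pi(Z_t-G_t)=e^{-t}\,\Pi(Z-G_0)+\int_0^te^{-(t-s)}\,\Pi\nabla\varphi(Z_s)\,ds .
\end{equation}
By \eqref{grad}, this matrix has norm at most $\kappa+e^{-t}\|Z-G_0\|$.

\emph{Step 4: removing the perturbation.} Take $t=1/\eps$ and consider
\begin{equation}\label{vect}
\big(\omega,\,Z_t,\,\Theta(a),\,\Psi(b),\,P,\,Q,\,G_t\big).
\end{equation}
As $\eps\to0$, the first four components converge in law to $(\omega,Z,\hat\Theta,\hat\Psi)$, by continuity of $\Phi_X^{-1}$. The laws of \eqref{vect} are therefore tight. Take a limit point. The relations satisfied by $P$ and $Q$, the norm bound, and the independence of $G_t$ from $(\omega,\Theta(a),P,Q,PZ_t,Z_tQ)$ all pass to the limit. Since the limit has the correct $(\omega,Z)$ marginal, it can be realised on an extension of the original space.
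\end{proof}

\begin{proof}[Proof of Proposition \ref{unif}]
We keep the notation of the previous proof. We put $D_i=\ell''(b_i,y_i)$, define $\mathcal A$ with these weights, and set $K=X^\top DX+n\alpha I$. Let $\iota:\R^{d-r}\to\R^d$ be the inclusion of the last coordinates. Then $\nabla\varphi=2DXK^{-1}\iota$. By the Schur complement formula,
\[
\|\nabla\varphi\|^2\le4B\,\|\iota^\top K^{-1}\iota\|=\frac{4B}{\min\{\theta^\top K\theta:\ \theta=(\theta',w),\ \theta'\in\R^r,\ |w|=1\}} .
\]
On $\mathcal A$ the denominator is at least $c\,\varsigma^2$, where
\[
\varsigma=\min_{\#\mathcal I=\lceil\gamma'n\rceil}\ \min_{\theta',\,|w|=1}|S_{\mathcal I}\theta'+Z_{\mathcal I}w|
\]
and the subscript $\mathcal I$ selects rows.

Given $\omega$, the inner minimum is the least singular value of a standard Gaussian matrix with $d-r$ columns and between $\gamma'n-r$ and $n$ rows. Put $\delta=(\gamma'-\gamma)/2$. For large $n$ and $x\le\delta/e$, Lemma \ref{small} and a union bound give
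\[
\Pro(\varsigma\le x\sqrt n)\le2^n(ex/\delta)^{\delta n}.
\]
Hence $\E[1/\varsigma]=O(n^{-1/2})$. By \eqref{duh} and stationarity,
\[
\E\big[\mathbf 1_{\mathcal A}\|\Pi(Z_t-G_t)\|\big]\le e^{-t}\,\E\|Z-G_0\|+2\sqrt{B/c}\ \E[1/\varsigma].
\]
Now add $D$ to the components of \eqref{vect}. As $\ell''$ is continuous in its first variable, this component converges to the weights of the unperturbed problem. The event $\mathcal A$ is an open condition on $D$, so the integrand on the left is non-negative and lower semicontinuous. The bound therefore passes to the limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{red}]
Suppose first that $\alpha>0$. Apply Theorem \ref{coupling} with $\omega=(S,y)$, and work on the event $\hat w\neq0$. Optimality gives $Z^\top\psi=-n\alpha\hat w$. Hence $\psi\ne0$, the projections $P$ and $Q$ are those onto $\psi$ and $\hat w$, and $PZ(I-Q)=0$. It follows that
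\[
Z=ZQ+(I-P)Z(I-Q).
\]
In an $\F$-measurable adapted basis we thus have
\[
\|X-X^\sharp\|\le\kappa,\qquad X^\sharp=[U,(I-P)G'],
\]
where $G'$ is an $n\times N$ standard Gaussian matrix independent of $\F$. Put
\[
V=\frac{D^{1/2}U}{\sqrt n},\qquad Y=\frac{D^{1/2}(I-P)G'}{\sqrt n},\qquad\Sigma=D^{1/2}(I-P)D^{1/2}.
\]
Then (1) holds, because $V$ and $\Sigma$ are $\F$-measurable and $D-\Sigma$ has rank at most one. Since $\|X\|=O_\Pro(\sqrt n)$,
\begin{equation}\label{HH}
\|H-H^\sharp\|\le\frac Bn\,\|X-X^\sharp\|\big(2\|X\|+\|X-X^\sharp\|\big)=O_\Pro(1/n).
\end{equation}
This proves (2), and also Theorem \ref{main}(1).

The eigenvalues of $\Sigma$ and $D$ interlace, so $f_\Sigma-f_n=O(1/n)$ locally uniformly. With $\Lambda=(I+mD)^{-1}$, the Sherman--Morrison formula reads
\[
(I+m\Sigma)^{-1}=\Lambda+m\,\frac{\Lambda D^{1/2}\psi\psi^\top D^{1/2}\Lambda}{\psi^\top\Lambda\psi}.
\]
Hence $M_\Sigma+f_\Sigma I=M_n+f_nI$. The integrands in \eqref{deff} and \eqref{defM} are continuous with at most quadratic growth, so Hypothesis \ref{Hy} gives the convergence in (3).

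Now let $\alpha=0$. For fixed data with a unique minimiser, the ridge minimiser tends to $\hat\theta$ as the ridge parameter tends to zero. We can therefore choose $\alpha_n>0$ so small that, with high probability, replacing $\alpha$ by $\alpha_n$ changes $\hat w/|\hat w|$ and all the $u_i,\psi_i,D_i$ by at most $n^{-3}$. This changes $H$, $f_n$, $M_n$ and the adapted basis by $O_\Pro(n^{-3})$.

Choose $c$ and $\gamma'$ with $\nu(D>c)>\gamma'>\gamma$, so that $\Pro(\mathcal A)\to1$. The construction above, made with $\alpha_n$ and the coupling of Proposition \ref{unif}, gives $\|X-X^\sharp\|=O_\Pro(n^{-1/2})$. The rest of the proof is unchanged.
\end{proof}

\section{Convergence of the extreme eigenvalues}\label{sec.conv}

In this section and the next two, we fix a sign $\pm$ for which $E_\pm$ is regular. We write $\lambda_j^\sharp$ and $\mu_j$ for the eigenvalues of $H^\sharp$ and $Y^\top Y$, counted from the chosen end of the spectrum. By Proposition \ref{red} and Weyl's inequality,
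\begin{equation}\label{weyl}
\max_j|\lambda_j^\pm-\lambda_j^\sharp|=O_\Pro(1/n).
\end{equation}

Every subsequence has a further subsequence along which the convergences in Proposition \ref{red}(1) and (3) are almost sure. To prove a limit theorem for $(V,\Sigma,Y)$, we may therefore condition on $(V,\Sigma)$ and treat these matrices as deterministic. We do so from now on.

For $\zeta$ outside the spectrum of $Y^\top Y$, put
\[
\Gamma(\zeta)=(Y^\top Y-\zeta)^{-1},\quad T(\zeta)=I-Y\Gamma(\zeta)Y^\top,\quad\M(\zeta)=V^\top T(\zeta)V-\zeta I .
\]
For real $t$, the matrix $\M(t)$ is the Schur complement of $Y^\top Y-t$ in $H^\sharp-t$. Let $\mathcal N^\sharp(t)$ and $\mathcal N^Y(t)$ be the numbers of eigenvalues of $H^\sharp$ and $Y^\top Y$ beyond $t$. Sylvester's law of inertia gives
\begin{equation}\label{inertia}
\mathcal N^\sharp(t)=\mathcal N^Y(t)+\#\{\text{positive eigenvalues of }\pm\M(t)\}.
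\end{equation}

In the next lemma, $m_\Sigma(\zeta)$ is the solution of $f_\Sigma(m)=\zeta$ described in the Appendix.

\begin{lem}\label{outside}
Let $t_0=f(m_0)$ with $m_0$ interior to $J_\pm$, and let $g,g'\in\R^n$ be deterministic with bounded norms. There is a complex disc centred at $t_0$ on which, uniformly,
\[
g^\top\big(T(\zeta)-(I+m_\Sigma(\zeta)\Sigma)^{-1}\big)g'\to0\qquad\text{in probability},
\]
and on which $|n^{-1}\Tr\Gamma-m_\Sigma|\le n^{-3/4}$ with probability $1-O(n^{-10})$. In particular $\M\to M\circ f^{-1}$ near $t_0$, with derivatives, where $f^{-1}$ is the local inverse of $f$ at $m_0$.
\end{lem}

\begin{proof}
Take a small closed disc centred at $t_0$, whose boundary avoids $0$ and whose points have real part beyond $E_\pm$. On it, $m_\Sigma\to f^{-1}$ uniformly. By Theorem \ref{known}(a), with probability $1-O(n^{-10})$, both differences in the statement are holomorphic and bounded on this disc.

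Apply Cauchy's formula on its boundary. Use Theorem \ref{known}(c) where $|\Im\zeta|\ge n^{-1+\eps}$, and boundedness on the remaining arcs. On the disc of half the radius, this bounds the two differences by $o_\Pro(1)$ and $O(n^{-1+\eps}\log n)$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Fix $t$ beyond $E_\pm$ and different from all the $\rho_j^\pm$, and write $t=f(m)$ with $m\in J_\pm$. The matrix $\pm M(m)$ is invertible. By monotonicity, its number of positive eigenvalues is the number of indices $j$ for which $\rho_j^\pm$ is beyond $t$.

With high probability $\mathcal N^Y(t)=0$, so Lemma \ref{outside} and \eqref{inertia} show that $\mathcal N^\sharp(t)$ equals this number. Moreover, Cauchy interlacing gives $\pm\lambda_j^\sharp\ge\pm\mu_j$, and $\mu_j\to E_\pm$. Hence $\lambda_j^\sharp\to\rho_j^\pm$, and \eqref{weyl} concludes the proof.
\end{proof}

\section{Fluctuations of the outliers}\label{sec.out}

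\subsection{Statement of the results}

Fix $j\le p_\pm$ and write $m_*=m_j^\pm$. We call the outlier \emph{simple} if the kernel of $M(m_*)$ is spanned by a single unit vector $e$. In that case, put
\[
\varpi=-\frac{f'(m_*)}{e^\top M'(m_*)e}\in(0,1].
\]
Then $m_*$ is a simple zero of $\det M$. So, with high probability, $\det M_n$ has a unique zero $m_{*,n}$ in a small neighbourhood of $m_*$.

\begin{Th}\label{gauss}
Let Assumption \ref{A} and Hypothesis \ref{Hy} hold, let $E_\pm$ be regular, and let the outlier $\rho_j^\pm$ be simple. Then
\[
\sqrt n\,\big(\lambda_j^\pm-f_n(m_{*,n})\big)\longrightarrow\mathcal N\big(0,\,2(1-\varpi)^2f'(m_*)\big)\qquad\text{in law.}
\]
In an adapted basis, the first $r+1$ coordinates of the corresponding unit eigenvector of $H$ converge in probability, up to sign, to $\sqrt\varpi\,e$.
\end{Th}

\subsection{Proof of Theorem \ref{gauss}}

Let $\bar m$ be the zero of $\det M_\Sigma$ near $m_*$, and let $\bar\rho=f_\Sigma(\bar m)$. Then $m_\Sigma(\bar\rho)=\bar m$. Since the zero is simple, Proposition \ref{red}(3) gives
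\begin{equation}\label{centre}
\bar\rho=f_n(m_{*,n})+O_\Pro(1/n).
\end{equation}
We write $\M(\bar\rho)=M_\Sigma(\bar m)+n^{-1/2}\,\Xi$, where
\[
\Xi=\sqrt n\,V^\top\big(T(\bar\rho)-(I+\bar m\Sigma)^{-1}\big)V.
\]

\begin{lem}\label{clt}
For each $x\in\R^q$, the variable $x^\top\Xi x$ converges in law to $\mathcal N(0,2\sigma_x^2/f'(m_*))$, where $\sigma_x=-x^\top(M'(m_*)+f'(m_*)I)x$.
\end{lem}

\begin{proof}
We use Stein's method. Evaluate $T$ and $\Gamma$ at $\bar\rho$, and put
\[
g=Vx,\qquad b=(I+\bar m\Sigma)^{-1}g,\qquad c=\Sigma b .
\]
Thus $g=b+\bar mc$, and $\xi:=x^\top\Xi x=\sqrt n\,(g^\top Tg-g^\top b)$. Differentiating $M_\Sigma+f_\Sigma I$ shows that $g^\top\Sigma(I+\bar m\Sigma)^{-2}g\to\sigma_x$. Lemma \ref{outside} then gives, in probability,
\begin{equation}\label{two}
g^\top Tc\to\sigma_x,\qquad|\Gamma Y^\top g|^2=-g^\top T'(\bar\rho)g\to\frac{\sigma_x}{f'(m_*)}.
\end{equation}

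Let $\chi(Y)\in[0,1]$ be a cutoff with a bounded Lipschitz constant. We take it equal to $1$ with high probability, and supported where $\|Y\|$ and $\|\Gamma\|$ are bounded by a constant. Such a function exists because singular values are $1$-Lipschitz and $\bar\rho$ stays away from the spectrum of $Y^\top Y$.

Let $Y_l$ be the $l$th column of $Y$, and let $\partial_l$ be the derivative in $Y_l$ in the direction $c$. Gaussian integration by parts reads $\E[(b^\top Y_l)F]=n^{-1}\E[\partial_lF]$. With $\tau_l=(\Gamma Y^\top g)_l$, direct computation gives
\begin{gather*}
g^\top b-g^\top Tb=\sum_l\tau_l\,(b^\top Y_l),\\
\partial_l\tau_l=(g^\top Tc)\,\Gamma_{ll}-\tau_l\,(\Gamma Y^\top c)_l,\qquad\partial_l\xi=-2\sqrt n\,(g^\top Tc)\,\tau_l .
\end{gather*}

Let $h$ be a $C^1$ function with $h$ and $h'$ bounded. Multiply the first identity by $\chi h(\xi)$ and integrate by parts. The sum $\sum_l\tau_l\partial_l\chi$ is bounded, since it is a derivative of $\chi$ in a direction of bounded norm. The sum $\chi\sum_l\tau_l(\Gamma Y^\top c)_l$ is bounded as well. With $\hat m=n^{-1}\Tr\Gamma$, we obtain
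\begin{multline*}
\E\big[\chi h(\xi)\,\big(g^\top b-g^\top T(b+\hat mc)\big)\big]\\
=-\frac2{\sqrt n}\,\E\big[\chi h'(\xi)\,(g^\top Tc)\,|\Gamma Y^\top g|^2\big]+O(1/n).
\end{multline*}
On the left-hand side,
\[
g^\top b-g^\top T(b+\hat mc)=-n^{-1/2}\xi-(\hat m-\bar m)\,g^\top Tc,
\]
and $\E[\chi|\hat m-\bar m|]=o(n^{-1/2})$ by Lemma \ref{outside}. Put $s^2=2\sigma_x^2/f'(m_*)$. By \eqref{two} and bounded convergence,
\[
\E\big[\chi\,\big(\xi h(\xi)-s^2h'(\xi)\big)\big]\to0 .
\]
If $s>0$, apply this to the solution $h$ of Stein's equation for a smooth compactly supported test function. As $\chi=1$ with high probability, the claim follows. If $s=0$, take $h=\tanh$ to get $\xi\to0$ in probability.
\end{proof}

We can now prove the theorem. By Lemma \ref{outside}, with high probability the eigenvalue $\phi(t)$ of $\M(t)$ closest to $0$ is simple and smooth for $t$ in a fixed neighbourhood of $\rho_j^\pm$. Its derivative converges uniformly to a continuous function, whose value at $\rho_j^\pm$ is
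\[
\frac{e^\top M'(m_*)e}{f'(m_*)}=-\frac1\varpi .
\]
By Lemma \ref{clt} and polarisation, $\Xi$ is tight. First order perturbation theory around $M_\Sigma(\bar m)$ then gives $\sqrt n\,\phi(\bar\rho)=e^\top\Xi e+o_\Pro(1)$.

Since $\lambda_j^\sharp\to\rho_j^\pm$ and $\phi(\lambda_j^\sharp)=0$, the mean value theorem yields
\[
\sqrt n\,(\lambda_j^\sharp-\bar\rho)=\varpi\,e^\top\Xi e+o_\Pro(1).
\]
We have $\sigma_e=f'(m_*)(1-\varpi)/\varpi$, so the limiting variance is $2(1-\varpi)^2f'(m_*)$. The first claim follows from \eqref{weyl} and \eqref{centre}.

Let $e_n$ be a unit vector in the kernel of $\M(\lambda_j^\sharp)$. Up to sign, $e_n\to e$. The vector $(e_n,-\Gamma(\lambda_j^\sharp)Y^\top Ve_n)$ is an eigenvector of $H^\sharp$, and its squared norm is $-e_n^\top\M'(\lambda_j^\sharp)e_n$, which tends to $1/\varpi$. The eigenvalue $\lambda_j^\sharp$ stays at distance of order one from the others, and $\|H-H^\sharp\|\to0$. Hence the unit eigenvectors of $H$ and $H^\sharp$ differ, up to sign, by $o_\Pro(1)$. This proves the second claim.\qed

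\section{The eigenvalues at the edges}\label{sec.edge}

\subsection{Statement of the results}

At a regular edge,
\begin{equation}\label{f2}
f''(m_\pm)=-\frac2{m_\pm}\,\E_\nu\frac{D^2}{(1+m_\pm D)^3}\ne0 .
\end{equation}
So, with high probability, $f_n$ has a unique critical point $m_{\pm,n}$ near $m_\pm$. We put
\[
E_{\pm,n}=f_n(m_{\pm,n}),\qquad c_{\pm,n}=\Big(\frac1{n|m_{\pm,n}|}\sum_{i=1}^n\frac{D_i^2}{(1+m_{\pm,n}D_i)^3}\Big)^{1/3}.
\]
These two numbers depend only on $d/n$ and on the fitted weights $D_i$. In particular, they can be computed from the data.

\begin{Th}\label{stick}
Let Assumption \ref{A} and Hypothesis \ref{Hy} hold. Suppose that $E_\pm$ is regular and that $\det M(m_\pm)\neq0$.
\begin{enumerate}
\item For each fixed $j\ge1$ and $\eps>0$, with high probability,
\[
|\lambda^\pm_{p_\pm+j}-\mu_j|\le n^{-1+\eps}.
\]
\item The variable $\pm n^{2/3}(\lambda^\pm_{p_\pm+1}-E_{\pm,n})/c_{\pm,n}$ converges in law to the GOE Tracy--Widom distribution.
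\end{enumerate}
\end{Th}

By (1), joint limit theorems for finitely many $\mu_j$ on the scale $n^{-2/3}$, such as those of \cite{MFM}, transfer to $H$ as well.

\subsection{Proof of Theorem \ref{stick}}

Let $E_\Sigma$ be the edge associated with $f_\Sigma$, as defined in the Appendix. Fix $0<\eps<1/10$, and put $\eta=n^{-1+\eps}$ and
\[
\Omega_n=\big\{t\in\R:\ |t-E_\Sigma|\le n^{-1/2},\ \min_l|t-\mu_l|\ge\eta\big\}.
\]

\begin{lem}\label{edge}
We have $\sup_{t\in\Omega_n}\|\M(t)-M(m_\pm)\|\to0$ in probability.
\end{lem}

\begin{proof}
By Theorem \ref{known}(b), $V^\top T(t+i\eta)V$ converges to the real matrix $M(m_\pm)+E_\pm I$, uniformly for $|t-E_\Sigma|\le n^{-1/2}$.

Fix $x\in\R^q$, and let $g_l$ be the coordinates of $g=Vx$ along the left singular vectors of $Y$. Then
\[
g^\top T(\zeta)g=|g|^2-\sum_l\frac{\mu_lg_l^2}{\mu_l-\zeta}.
\]
For $t\in\Omega_n$ we have $|\mu_l-t-i\eta|\le\sqrt2\,|\mu_l-t|$. Consequently
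\[
|g^\top(T(t)-T(t+i\eta))g|\le\sqrt2\sum_l\frac{\eta\,\mu_lg_l^2}{|\mu_l-t-i\eta|^2}=\sqrt2\,\big|\Im\,g^\top T(t+i\eta)g\big| .
\]
The right-hand side tends to zero uniformly, and the lemma follows by polarisation.
\end{proof}

Since $M(m_\pm)$ is invertible, Lemma \ref{edge} and \eqref{inertia} show that, with high probability,
\begin{equation}\label{count}
\mathcal N^\sharp(t)=\mathcal N^Y(t)+p_\pm\qquad\text{for all }t\in\Omega_n .
\end{equation}

Consider the two open intervals of length $3n^{-1+3\eps}$ which have $\mu_j$ as an endpoint. By Theorem \ref{known}(a), they lie within $n^{-1/2}$ of $E_\Sigma$, and at most $n^{2\eps}$ of the $\mu_l$ are within $\eta$ of them. The $\eta$-neighbourhoods of these eigenvalues have total length at most $2n^{-1+3\eps}$. Hence each of the two intervals meets $\Omega_n$.

Pick $t',t''\in\Omega_n$ in these intervals, with $t'$ beyond $\mu_j$ and $\mu_j$ beyond $t''$. By \eqref{count},
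\[
\mathcal N^\sharp(t')\le p_\pm+j-1,\qquad\mathcal N^\sharp(t'')\ge p_\pm+j .
\]
So $\lambda^\sharp_{p_\pm+j}$ lies between $t''$ and $t'$. As $\eps$ can be taken arbitrarily small, (1) follows from \eqref{weyl}.

By \eqref{f2} and Proposition \ref{red}(3), we have $E_\Sigma=E_{\pm,n}+O_\Pro(1/n)$ and $c_{\pm,n}\to(|f''(m_\pm)|/2)^{1/3}$. Now (2) follows from (1), with $j=1$ and $\eps<1/3$, and from Theorem \ref{known}(d).\qed

\section{Application to classical estimators}\label{sec.app}

\subsection{Logistic regression}\label{logit}

Let $\ell(v,y)=\log(1+e^{-yv})$ with $y=\pm1$, so that $D=1/(4\cosh^2(v/2))$ and $B=1/4$. The pairs $(s_i,y_i)$ are i.i.d., with $s\sim\mathcal N(0,1)$ and $\Pro(y=1\mid s)=1/(1+e^{-\theta_*s})$. We take $r=1$ if $\theta_*\ne0$. If $\theta_*=0$, we take $r=0$ and omit $s$ and $a$ below. We assume that $\alpha>0$, or that $\alpha=0$ and $(\gamma,\theta_*)$ is in the interior of the region where the maximum likelihood estimator exists.

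We quote the known first order asymptotics of this model (see \cite{SC,AMS} for $\alpha=0$, and \cite{SAH,Lou,AMS} for $\alpha>0$). There are constants $a\in\R$ and $\tau,\sigma>0$ such that the coordinate of $\hat\theta$ along $s$ tends to $a$, and $|\hat w|\to\tau$. The empirical law of $(s_i,y_i,v_i)$ converges, in the sense of Hypothesis \ref{Hy}, to the law of $(s,y,v)$, where
\begin{equation}\label{prox}
v+\sigma\ell'(v,y)=as+\tau\xi
\end{equation}
and $\xi\sim\mathcal N(0,1)$ is independent of $(s,y)$. The constants satisfy
\begin{equation}\label{SE}
\E_\nu[s\psi]+\alpha a=0,\qquad\sigma^2\,\E_\nu\psi^2=\gamma\tau^2,\qquad f(\sigma)=-\alpha .
\end{equation}
Thus Hypothesis \ref{Hy} holds, with $u=(s,u')$ and $u'=\xi-\sigma\psi/\tau$.

\begin{propo}
In logistic regression, the upper edge is always regular, and the lower edge is regular if and only if $\gamma<1$. Moreover:
\begin{enumerate}
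\item If $\theta_*=0$ and $\gamma<1$, then $M(m_+)<0$. The largest eigenvalue of the Hessian has Tracy--Widom fluctuations.
\item Fix $\theta_*\ne0$ and $\alpha>0$. For $\gamma$ small enough, $\det M(m_\pm)\neq0$, $p_+=0$ and $p_-=1$. The smallest eigenvalue is a simple outlier and obeys Theorem \ref{gauss}. The second smallest and the largest have Tracy--Widom fluctuations.
\end{enumerate}
\end{propo}

\begin{proof}
By \eqref{prox}, $v$ has a continuous positive density. As $m\downarrow-4$, the variable $(m\Delta_m)^2$ increases to $\sinh^{-4}(v/2)$, whose mean is infinite. So $m_+$ exists. The claim on $m_-$ follows from $\nu(D>0)=1$.

Below we write $\E$ for $\E_\nu$ and $\Delta$ for $\Delta_{m_\pm}$. Since $m_\pm^2\,\E\Delta^2=\gamma$,
\begin{equation}\label{Epm}
E_\pm=\E\Delta\pm\sqrt{\gamma\,\E\Delta^2}.
\end{equation}

(1) Here $u=u'=v/\tau$. Given $y$, the variable $\psi$ is increasing in $\xi$, so $\E[\xi\psi]\ge0$. By \eqref{SE} this gives $\E u^2\le1+\gamma$. As $\Delta$ is a decreasing function of $u^2$, we get $\E[\Delta u^2]\le(1+\gamma)\,\E\Delta$. The middle term of \eqref{defM} is non-positive, because $m_+<0$. Using \eqref{Epm}, we conclude that
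\[
M(m_+)\le(\gamma-\sqrt\gamma)\,\E\Delta<0 .
\]

(2) From \eqref{SE} and $|\psi|\le1$, we get $\sigma\le\gamma/\alpha$, $\tau\le\sqrt\gamma/\alpha$ and $|a|\le1/\alpha$. It is enough to argue along a sequence $\gamma\to0$ for which $a\to a_0$. In the limit, $\E[s\ell'(a_0s,y)]+\alpha a_0=0$. Since $\E[sy]\ne0$, we have $a_0\ne0$.

The laws of $D$ and $\psi$ have limits not concentrated at $0$. Hence $m_\pm$ and $\sigma/\tau$ are $O(\sqrt\gamma)$. We have $v=as+\tau\xi+O(\gamma)$, and $\Delta$ and $\psi\Delta$ are bounded functions of $(v,y)$ with bounded first and second derivatives in $v$. Gaussian integration by parts in $\xi$ gives
\[
\E[s\xi\Delta]=O(\sqrt\gamma),\qquad\E[\xi\psi\Delta]=O(\sqrt\gamma),\qquad\E[(\xi^2-1)\Delta]=O(\gamma).
\]
Insert these bounds and \eqref{Epm} in \eqref{defM}. This yields
\[
M(m_\pm)=\begin{pmatrix}\E[(s^2-1)\ell''(a_0s,y)]+o(1)&O(\sqrt\gamma)\\[2pt]O(\sqrt\gamma)&\mp\sqrt{\gamma\,\E\Delta^2}+O(\gamma)\end{pmatrix}.
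\]
The limit of the first entry is negative, because $\ell''(a_0s,y)$ is a strictly decreasing function of $s^2$. So, for small $\gamma$, $M(m_+)$ is negative definite and $\det M(m_-)<0$.
\end{proof}

\subsection{The variables selected by a penalised regression}

Theorem \ref{coupling} requires no smoothness of the penalty and no relation between $n$ and $d$. Let $y=X\theta_0+\epsilon$, where $X$ is an $n\times d$ standard Gaussian matrix independent of $(\theta_0,\epsilon)$. Let $\hat\theta$ minimise $\frac12|y-X\theta|^2+R(\theta)$, with $R$ as in Section \ref{sec.coupling}. An example is the elastic net, $R(\theta)=\alpha_1\|\theta\|_1+\frac A2|\theta|^2$.

Let $\mathcal J$ be the support of $\hat\theta$, and let $X_{\mathcal J}$ be the matrix of selected columns. We write $\mathfrak s_1\ge\mathfrak s_2\ge\cdots$ for singular values.

\begin{propo}
There is a standard Gaussian matrix $G$, independent of $\hat\theta$, such that almost surely
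\[
\mathfrak s_{j+2}(G_{\mathcal J})-A^{-1/2}\le\mathfrak s_j(X_{\mathcal J})\le\mathfrak s_{j-2}(G_{\mathcal J})+A^{-1/2},
\]
each inequality holding whenever its indices make sense.
\end{propo}

\begin{proof}
Apply Theorem \ref{coupling} in the variable $\theta-\theta_0$, with $r=0$, $k=B=1$ and $\omega=(\theta_0,\epsilon)$. Then $X-G$ is the sum of a matrix of rank at most two and a matrix of norm at most $A^{-1/2}$. The same is true of $X_{\mathcal J}-G_{\mathcal J}$, and Weyl's inequalities give the result.
\end{proof}

By \cite[Theorem II.13]{DS}, the following therefore holds with probability at least $1-2e^{-t^2/2}$. If $\#\mathcal J\le n$, then all the singular values of $X_{\mathcal J}$, except perhaps two at each end, lie within $\sqrt{\#\mathcal J}+t+A^{-1/2}$ of $\sqrt n$. This bound does not involve $d$, whereas a union bound over supports would introduce a factor of order $\sqrt{\log(ed/\#\mathcal J)}$.

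\subsection{Models with several outputs}

In the setting of Theorem \ref{coupling}, suppose that $L$ is $C^2$, as it is in multinomial regression. Put
\[
H=\frac1n\,(I_k\otimes X)^\top\,\nabla^2L(X\hat\Theta)\,(I_k\otimes X).
\]
Let $H^G$ be obtained by replacing $X$ with $[S,G]$ in the two outer factors. In $H^G$, the Gaussian entries are independent of the weights.

\begin{propo}
Let $\delta=B\kappa(2\|X\|+\kappa)/n$. With eigenvalues in decreasing order, almost surely
\[
\lambda_{j+2k^2}(H^G)-\delta\le\lambda_j(H)\le\lambda_{j-2k^2}(H^G)+\delta,
\]
each inequality holding whenever its indices make sense.
\end{propo}

\begin{proof}
Put $X^\sharp=X-[0,(I-P)(Z-G)(I-Q)]$. As in \eqref{HH}, replacing $X$ by $X^\sharp$ in the outer factors changes $H$ by at most $\delta$. The matrix $X^\sharp-[S,G]$ has rank at most $2k$. So the resulting quadratic form agrees with that of $H^G$ on a subspace of codimension at most $2k^2$, and Cauchy interlacing concludes.
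\end{proof}

When $A$ is of order $n$ and $\|X\|$ is of order $\sqrt n$, the error $\delta$ is $O(k/n)$.

\subsection{Some cases which are not covered}

Convexity makes $\Phi_X$ a bijection, and the Gaussian law of $Z$ is used in Steps 2 and 3 of the proof of Theorem \ref{coupling}. We prove nothing for non-convex losses or for non-Gaussian $Z$.

Theorem \ref{coupling} and Proposition \ref{red} remain valid at an irregular edge, and in the critical case $\det M(m_\pm)=0$. We do not identify the limit law in these two situations.

Finally, the centrings in Theorems \ref{gauss} and \ref{stick} are random. This is to be expected: already for i.i.d. weights, the critical values of $f_n$ fluctuate in general on the scale $n^{-1/2}$, which hides the Tracy--Widom term. We do not study the fluctuations of the centrings themselves.

\section{Appendix}

\subsection{Results on sample covariance matrices}

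Let $\Sigma$ be deterministic, with $0\preceq\Sigma\preceq BI$ and spectral measure tending to the law of $D$ under $\nu$. Let $Y$ have $N$ independent columns with law $\mathcal N(0,\Sigma/n)$, where $N/n\to\gamma$.

For $\Im\zeta>0$, the equation $f_\Sigma(m)=\zeta$ has a unique solution $m_\Sigma(\zeta)$ in the upper half-plane. It is the Stieltjes transform of a measure of mass $N/n$, whose support we call $\mathcal S$. In the normalisation of \cite{KY,FJ}, the population matrix is $(N/n)\Sigma$ and the Stieltjes transform is $(n/N)m_\Sigma$.

Suppose that $E_\pm$ is regular. By \eqref{f2}, $f_\Sigma$ has a critical point $m_{\rm e}$ which tends to $m_\pm$. The number $E_\Sigma=f_\Sigma(m_{\rm e})$ is the maximum of $\mathcal S$ for the sign $+$, and its minimum for the sign $-$. Beyond $E_\Sigma$, the function $m_\Sigma$ is the inverse of the restriction of $f_\Sigma$ to the interval between $m_{\rm e}$ and $0$. For these facts, see \cite[Section 2.1]{FJ}.

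The point $m_{\rm e}$ is bounded and stays away from the poles of $f_\Sigma$, and $|f_\Sigma''(m_{\rm e})|$ is bounded below. So the edge is regular in the sense of \cite{FJ}, uniformly in $n$. By \cite[Sections 2.2 and 3.3]{FJ} it then stays away from $0$ and from the other edges. Hence it is also regular in the sense of \cite[Definition 2.7]{KY}. The condition $\Sigma\succ0$ in \cite{KY} is only qualitative, and is removed there by continuity.

\begin{Th}[\cite{KY,FJ}]\label{known}
Let $E_\pm$ be regular, and let $\mu_j$, $\Gamma$ and $T$ be as in Section \ref{sec.conv}. Fix $j\ge1$ and a small $\eps>0$. For deterministic $g,g'\in\R^n$ with bounded norms, put
\[
\mathcal E(\zeta)=g^\top\big(T(\zeta)-(I+m_\Sigma(\zeta)\Sigma)^{-1}\big)g'.
\]
\begin{itemize}
\item[(a)] With probability $1-O(n^{-10})$, we have $|\mu_j-E_\Sigma|\le n^{-2/3+\eps}$, and at most $n^{2\eps}$ eigenvalues of $Y^\top Y$ are within $2n^{-2/3+\eps}$ of $E_\Sigma$.
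\item[(b)] For some $\delta>0$, $\mathcal E\to0$ in probability, uniformly on the set $|\Re\zeta-E_\Sigma|\le\delta$, $n^{-1+\eps}\le\Im\zeta\le1$. On this set, $|m_\Sigma(\zeta)-m_{\rm e}|\le C|\zeta-E_\Sigma|^{1/2}$.
\item[(c)] For each $\delta>0$, $\mathcal E\to0$ in probability, uniformly on the set $\operatorname{dist}(\Re\zeta,\mathcal S)\ge\delta$, $\delta\le|\zeta|\le1/\delta$, $\Im\zeta\ge n^{-1+\eps}$. With probability $1-O(n^{-10})$, on the same set,
\[
|n^{-1}\Tr\Gamma(\zeta)-m_\Sigma(\zeta)|\le\frac{n^\eps}{n\,\Im\zeta}.
\]
\item[(d)] The variable $\pm n^{2/3}(2/|f_\Sigma''(m_{\rm e})|)^{1/3}(\mu_1-E_\Sigma)$ converges in law to the GOE Tracy--Widom distribution.
\end{itemize}
\end{Th}

Since $T(\zeta)=-\zeta(YY^\top-\zeta)^{-1}$, the rigidity estimate and the local laws in (a)--(c) are weak forms of \cite[Theorems 3.14 and 3.16]{KY}. The absence of eigenvalues away from $\mathcal S$ and the square root bound in (b) are stated in \cite[Sections 2.2 and 3.3]{FJ}. Part (d) is the main theorem of \cite{FJ}.

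\subsection{A small ball estimate}

\begin{lem}[{\cite{CD}, see \cite[Proposition A.3]{HMT}}]\label{small}
Let $G$ be an $n'\times d'$ standard Gaussian matrix with $n'\ge d'\ge2$, and let $h=n'-d'+1$. For $x>0$, the least singular value of $G$ is at most $x$ with probability at most $(ex\sqrt{n'}/h)^h$.
\end{lem}

\end{document}
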